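\documentclass[10pt,a4paper,oneside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\H{\mathbb{H}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\OC{\mathcal C}
\def\V{{\mathfrak V}}
\def\length{\mathop{\mathrm{length}}}

\title{A short proof of the asymptotics of visibility\\ in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{{\em Mathematics subject classifications.} Primary 60D05,
Secondary 60G55, 60K05.}

\begin{abstract}
Scatter balls of bounded random radius in the hyperbolic plane according to a
Poisson process. Tykesson and Calka proved that the probability of seeing to
distance $r$ in some direction is of order $1/r$ at the critical intensity,
and found its exponential order of decay above that intensity. We give a short
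self-contained proof. The upper and lower bounds both come from summing one
renewal identity, and the only other ingredient is a direct count of the balls
that meet two segments. No moment method or correlation inequality is needed.
The resulting estimate is uniform across the critical point, and the argument
also covers convex obstacles and Poisson lines.
\end{abstract}

\section{Introduction}\label{intro}

An observer stands at a point $o$ of the hyperbolic plane $\H^2$, among opaque
balls. The centers of the balls form a Poisson process of intensity $\lambda$,
and their radii are independent, identically distributed and bounded.
Benjamini, Jonasson, Schramm and Tykesson \cite{BJST} proved that the observer
has a positive chance of seeing infinitely far if and only if $\lambda$ is
below a critical value $\lambda_{gv}$. For $\lambda\ge\lambda_{gv}$, Tykesson
and Calka \cite{TC} determined, up to constant factors, the probability of
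seeing to distance $r$. The purpose of this note is to give a simpler proof of
their theorem.

The proof in \cite{TC} applies the second moment method to the length of the
set of free directions. It then establishes a converse to the second moment
inequality, following Kahane's treatment \cite[Chapter 11]{K} of Shepp's
covering theorem \cite{S}. The second moment is estimated by cutting two rays
into pieces, recombining the pieces by positive correlations, and comparing a
segment with a thickened segment. This last comparison needs a separate lemma,
which rests on two lemmas of \cite{BJST}.

We work instead with one deterministic quantity, the mean number $k_r(\theta)$
of balls that meet both of two segments of length $r$ leaving $o$ at an angle
$\theta$. It satisfies a renewal identity, and summing this identity over two
ranges gives both bounds on the probability. To estimate $k_r$, we average
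over rotations. This shows that, up to distance $\log(1/\theta)$, only a
bounded mean number of balls meet one segment and miss the other, and it
replaces the cutting, the correlation inequality and the thickened segments.

Several of the ideas are classical. Visibility in negative curvature was
treated as a problem of covering by shadows by Lyons \cite{L} and Porret-Blanc
\cite{PB}; see \cite{KMT} for a recent use. The renewal structure of the set
missed by Poisson intervals goes back to Mandelbrot \cite{M} and Fitzsimmons,
Fristedt and Shepp \cite{FFS}. The independence behind our
Lemma~\ref{renewal} is the one used in \cite{K} and \cite[Lemma 5]{TC}, and the
form of that lemma is familiar from hitting estimates for Markov chains
\cite{BPP}. The scale $\log(1/\theta)$ also appears in \cite{TC}. Our
contribution is the shorter route through these ideas, and we use no result
from the papers just cited. In higher dimensions, where directions have no
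linear order, related extinction results have been obtained by other methods
\cite{BGR,Z}.

Section~\ref{notation} fixes the notation and states the theorem, and
Section~\ref{pfmain} proves it. The remaining two sections are not needed for
the proof. Section~\ref{extensions} treats convex shapes and lines, and
Section~\ref{nearcritical} reads off the behavior near the critical point.

\section{Notation and main results}\label{notation}

Let $d$ and $\mu$ be the distance and the area measure of $\H^2$, with
curvature $-1$. The closed ball $B(x,s)$ has area $2\pi(\cosh s-1)$. Fix
$C<\infty$ and a random variable $R$ with values in $(0,C]$. Let $X$ be a
Poisson process with intensity measure $\lambda\mu$, where $\lambda>0$, and
mark its points with independent copies $R_x$ of $R$. The balls $B(x,R_x)$,
$x\in X$, are called \emph{obstacles}, and their union is denoted by $\OC$. The
obstacles form a Poisson process on the space of balls. Its intensity measure
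$\Lambda$ is invariant under isometries.

Directions at $o$ are angles modulo $2\pi$, and $L_r(\theta)$ is the closed
geodesic segment of length $r$ leaving $o$ in direction $\theta$. The
\emph{total visibility} is
$$\V=\sup_{\theta}\,\inf\{r\ge0\,:\,L_r(\theta)\cap\OC\neq\emptyset\}.$$
Put
$$\alpha=2\lambda\E[\sinh R],\qquad \beta=2\pi\lambda\E[\cosh R-1].$$
The critical intensity $\lambda_{gv}$ is the one for which $\alpha=1$.

We write $\Theta(g)$ for a quantity lying between $cg$ and $c'g$, where
$c,c'\in(0,\infty)$ depend only on $\lambda$ and the law of $R$. We write
$\tilde\Theta(g)$ when $c$ and $c'$ depend only on $C$ and on an upper bound
for $\lambda$. The main theorem of \cite{TC} is the following.

\begin{theorem}[Tykesson and Calka]\label{main}
For $r\ge1$,
$$\P[\V\ge r]=\left\{\begin{array}{ll}
\Theta(1/r), & \alpha=1,\\
\Theta(e^{-(\alpha-1)r}), & \alpha>1.
\end{array}\right.$$
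\end{theorem}

We prove it in a form which requires no distinction of cases.

\begin{theorem}\label{uniform}
For all $\lambda>0$ and $r>0$,
$$\P[\V\ge r]=\tilde\Theta\left(\frac1{I(r)}\right),\qquad\mbox{where}\quad
I(r)=e^{(\alpha-1)r}+\int_0^r e^{(\alpha-1)s}\,ds.$$
\end{theorem}

Theorem~\ref{main} follows at once. Indeed, $I(r)=1+r$ if $\alpha=1$, and
$I(r)$ lies between $e^{(\alpha-1)r}$ and
$\frac{\alpha}{\alpha-1}e^{(\alpha-1)r}$ if $\alpha>1$.

\subsection{The meaning of $\alpha$}

Let $A_r(\theta)$ be the set of balls that meet $L_r(\theta)$. A ball of radius
$R$ belongs to this set exactly when its center is within distance $R$ of the
segment. These centers fill two half-discs of radius $R$ and a strip of area
$r\int_{-R}^R\cosh y\,dy=2r\sinh R$. Averaging over $R$ gives
\begin{equation}\label{oneray}
\Lambda(A_r(\theta))=\alpha r+\beta.
\end{equation}
So a fixed segment of length $r$ avoids $\OC$ with probability
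$e^{-\alpha r-\beta}$, and $\alpha$ is the exponent used in \cite{BJST,TC}.

\section{Proof of Theorem~\ref{uniform}}\label{pfmain}

Define
$$Y_r=\{\theta\,:\,L_r(\theta)\cap\OC=\emptyset\},\qquad
k_r(\theta)=\Lambda\big(A_r(0)\cap A_r(\theta)\big).$$
The \emph{shadow} of a ball $B$ is
$S_r(B)=\{\theta\,:\,B\in A_r(\theta)\}$. Since $B\cap B(o,r)$ is compact and
convex, the shadow is either empty, or the whole circle (when $o\in B$), or a
closed arc of length less than $\pi$, possibly a single point. Hence
\begin{equation}\label{between}
A_r(a)\cap A_r(c)\subset A_r(b)\qquad\mbox{whenever }a\le b\le c\le a+\pi.
\end{equation}
In particular, $k_r$ is non-increasing on $[0,\pi]$. Almost surely only
finitely many obstacles meet $B(o,r)$, so $Y_r$ is open.

\begin{lemma}\label{renewal}
For every $r>0$,
$$1\le\P[Y_r\cap[0,1)\neq\emptyset]\int_0^1e^{k_r(\theta)}\,d\theta\le2.$$
\end{lemma}

\begin{proof}
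Let $n$ be a power of $2$. For $0\le i<2n$, write $A^i=A_r(i/n)$ and
$k^i=k_r(i/n)$. Let $T$ be the least such $i$ with $i/n\in Y_r$, and let
$T=\infty$ if there is none.

Fix $j\le i<2n$. The event $\{T=j\}$ is determined by the obstacles in
$A^0\cup\dots\cup A^j$. On this event there is no obstacle in $A^j$, so
$i/n\in Y_r$ if and only if there is no obstacle in $A^i\setminus A^j$. The
last set is disjoint from $A^0\cup\dots\cup A^j$ by \eqref{between}, and its
measure is $k^0-k^{i-j}$ by rotation invariance. Therefore
$$\P[T=j,\ i/n\in Y_r]=\P[T=j]\,\exp(k^{i-j}-k^0).$$
Summed over $j\le i$, the left side equals $\P[i/n\in Y_r]=\exp(-k^0)$. This
gives the renewal identity
\begin{equation}\label{identity}
1=\sum_{j+l=i}\P[T=j]\,\exp(k^l),\qquad 0\le i<2n.
\end{equation}
If we sum \eqref{identity} over $i<n$, only pairs with $j<n$ and $l<n$ appear.
If we sum it over $i<2n$, all such pairs appear. Thus
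$$n\le\P[T<n]\sum_{l=0}^{n-1}\exp(k^l)\le2n.$$
Divide by $n$ and let $n\to\infty$. The Riemann sums converge because $k_r$ is
monotone and bounded. The events $\{T<n\}$ increase to
$\{Y_r\cap[0,1)\neq\emptyset\}$ because $Y_r$ is open.
\end{proof}

\begin{lemma}\label{overlap}
Let $r>0$, $\theta\in(0,1]$ and $t=\min\{r,\log(1/\theta)\}$. With
$K=\log(1+4\sinh 2C)$,
$$\alpha t-\lambda e^C\le k_r(\theta)\le\alpha(t+K)+\beta.$$
\end{lemma}

\begin{proof}
Suppose that a ball of radius at most $C$ meets $L_r(\theta)$ and contains the
point of $L_r(0)$ at distance $s$ from $o$. The distance $h$ from this point to
the line through $L_r(\theta)$ is at most $2C$, and the sine rule gives
$\sinh h=\sinh s\,\sin\theta$. As $\sin\theta\ge\theta/2$, we get
$e^s\le1+2\sinh s\le e^K/\theta$. Since also $s\le r$, we have $s\le t+K$, so
the ball belongs to $A_{t+K}(0)$. The upper bound now follows from
\eqref{oneray}.

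For the lower bound, $t\le r$ and \eqref{oneray} give
$$k_r(\theta)\ge k_t(\theta)\ge\alpha t-\Lambda\big(A_t(0)\setminus A_t(\theta)\big).$$
The last term does not change if both directions are turned by an angle
$\varphi$. Averaging over $\varphi$, we find that it equals
$$\frac1{2\pi}\int\length\{\varphi\,:\,\varphi\in S_t(B),\
\varphi+\theta\notin S_t(B)\}\,\Lambda(dB).$$
The integrand is at most $\theta$, since a shadow is an arc, the whole circle
or empty. It vanishes unless the center of $B$ lies in $B(o,t+C)$. So the term
is at most $\lambda\theta(\cosh(t+C)-1)\le\lambda\theta e^{t+C}\le\lambda e^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Lemma~\ref{overlap} says that
\begin{equation}\label{kernel}
e^{k_r(\theta)}=\tilde\Theta\big(\min\{e^r,1/\theta\}^{\alpha}\big),\qquad
0<\theta\le1.
\end{equation}
Moreover,
$$\int_0^1\min\{e^r,1/\theta\}^{\alpha}\,d\theta
=e^{(\alpha-1)r}+\int_{e^{-r}}^1\theta^{-\alpha}\,d\theta=I(r).$$
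Seven rotated copies of $[0,1)$ cover the circle, so Lemma~\ref{renewal} yields
$\P[Y_r\neq\emptyset]=\tilde\Theta(1/I(r))$. Finally, for $0<s<r$,
$$\{Y_r\neq\emptyset\}\subset\{\V\ge r\}\subset\{Y_s\neq\emptyset\},$$
and we conclude by letting $s\nearrow r$.
\end{proof}

\section{Generalizations of Theorem~\ref{uniform}}\label{extensions}

Lemma~\ref{renewal} holds, with the same proof, for any rotation invariant
Poisson process of closed convex obstacles in which the mean number meeting
each $B(o,r)$ is finite. To treat another such model, it is therefore enough to
check \eqref{kernel}. Here are the two other vacant sets considered in
\cite[Section 4]{TC}.

\subsection{Convex obstacles}

Let $G$ be a random compact convex set with $o\in G\subset B(o,C)$, whose law
is invariant under rotations about $o$. At each $x\in X$, place an independent
copy of $G$, moved by the hyperbolic translation that takes $o$ to $x$ along
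the geodesic joining them. The intensity measure of these obstacles is
invariant under orientation-preserving isometries.

Let $m(r)$ be the mean number of obstacles that meet a segment of length $r$.
If a segment is cut into two pieces, a convex set meets both exactly when it
contains their common endpoint. Hence $m(r+s)=m(r)+m(s)-m(0)$. Since $m$ is
non-decreasing, $m(r)=\alpha r+\beta$ for some $\alpha,\beta\ge0$, and these
numbers are no larger than for balls of radius $C$. This is \eqref{oneray}.
Apart from \eqref{oneray}, the proof of Lemma~\ref{overlap} uses only that the
obstacle placed at $x$ is a compact convex subset of $B(x,C)$. So
Theorems~\ref{main} and~\ref{uniform} hold with this value of $\alpha$.

\subsection{Poisson lines}

Now let the obstacles be the lines of an invariant Poisson line process. We use
the normalization of \cite{TC}, in which Crofton's formula
\cite[Chapter 17]{Sa} reads as follows: the mean number of lines meeting a
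compact convex set is $\lambda$ times its perimeter, where a segment of length
$r$ has perimeter $2r$.

\begin{theorem}
For the Poisson line process, $\P[\V\ge r]=\Theta(1/I(r))$ for all $r>0$, where
$I$ is defined with $\alpha=2\lambda$.
\end{theorem}

\begin{proof}
Let $\theta\in(0,1]$, and let $D$ be the distance between the far ends of
$L_r(0)$ and $L_r(\theta)$, so that $\sinh(D/2)=\sinh r\,\sin(\theta/2)$. A
line meets one of the two segments if and only if it meets the triangle they
span. By inclusion-exclusion,
$$k_r(\theta)=4\lambda r-\lambda(2r+D)=2\lambda(r-D/2).$$
Since $e^{D/2}=\Theta(1+\sinh(D/2))=\Theta(1+\theta e^r)$, we obtain
\eqref{kernel} with $\alpha=2\lambda$ and with $\Theta$ in place of
$\tilde\Theta$. The rest of the proof of Theorem~\ref{uniform} is unchanged.
\end{proof}

\section{Near the critical point}\label{nearcritical}

We return to balls. The constants in Theorem~\ref{uniform} stay bounded away
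from $0$ and $\infty$ as $\lambda$ crosses $\lambda_{gv}$, which has the
following consequence.

\begin{proposition}
If $\alpha<1$, then $\P[\V=\infty]=\tilde\Theta(1-\alpha)$. If $\alpha>1$, then
$$\E[\V]=\tilde\Theta\left(\log\frac{\alpha}{\alpha-1}\right).$$
\end{proposition}

\begin{proof}
If $\alpha<1$, then $I(r)\to1/(1-\alpha)$ as $r\to\infty$. If $\alpha>1$, then
$$\frac1{I(r)}=\frac{\alpha-1}{\alpha e^{(\alpha-1)r}-1}
=\frac{d}{dr}\log\big(\alpha-e^{-(\alpha-1)r}\big),$$
and we integrate over $r>0$.
\end{proof}

The first statement corresponds to \cite[Proposition 8]{TC}. The second
corrects the order $1/(\alpha-1)$ given for $\E[\V]$ in Proposition~7 of the
December 2010 preprint of \cite{TC}. That order comes from integrating the
estimate of Theorem~\ref{main}, whose constants are not uniform as
$\alpha\searrow1$. We have not compared this point with the journal version.

\begin{thebibliography}{99}

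\bibitem{BJST} I. Benjamini, J. Jonasson, O. Schramm and J. Tykesson.
Visibility to infinity in the hyperbolic plane, despite obstacles.
{\em ALEA Lat. Am. J. Probab. Math. Stat.} 6 (2009), 323--342.

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres.
Martin capacity for Markov chains.
{\em Ann. Probab.} 23 (1995), 1332--1346.

\bibitem{BGR} T. B\"uhler, A. Gusakova and K. Recke.
Critical Poisson hyperplane percolation in hyperbolic space has no unbounded
cells. arXiv:2512.19425 (2025).

\bibitem{FFS} P. J. Fitzsimmons, B. Fristedt and L. A. Shepp.
The set of real numbers left uncovered by random covering intervals.
{\em Z. Wahrsch. Verw. Gebiete} 70 (1985), 175--189.

\bibitem{KMT} Z. Kabluchko, V. Mattutat and C. Th\"ale.
Seeing through hyperbolic space: visibility for $\lambda$-geodesic hyperplanes.
arXiv:2602.20935 (2026).

\bibitem{K} J.-P. Kahane.
{\em Some Random Series of Functions}, second edition.
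Cambridge University Press, 1985.

\bibitem{L} R. Lyons.
Diffusions and random shadows in negatively curved manifolds.
{\em J. Funct. Anal.} 138 (1996), 426--448.

\bibitem{M} B. B. Mandelbrot.
Renewal sets and random cutouts.
{\em Z. Wahrsch. Verw. Gebiete} 22 (1972), 145--157.

\bibitem{PB} S. Porret-Blanc.
Sur le caract\`ere born\'e de la cellule de Crofton des mosa\"{\i}ques de
g\'eod\'esiques dans le plan hyperbolique.
{\em C. R. Math. Acad. Sci. Paris} 344 (2007), 477--481.

\bibitem{Sa} L. A. Santal\'o.
{\em Integral Geometry and Geometric Probability}.
Addison-Wesley, 1976.

\bibitem{S} L. A. Shepp.
Covering the circle with random arcs.
{\em Israel J. Math.} 11 (1972), 328--345.

\bibitem{TC} J. Tykesson and P. Calka.
Asymptotics of visibility in the hyperbolic plane.
{\em Adv. in Appl. Probab.} 45 (2013), 332--350.
Section and statement numbers refer to the preprint arXiv:1012.5220 of
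December 2010.

\bibitem{Z} Y. Zhou.
The higher-dimensional Shepp problem: an exact criterion for random ball
coverings of tori. arXiv:2609.02156 (2026).

\end{thebibliography}
\end{document}
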